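# Large girth and the boundary coarse Baum–Connes conjecture: a proof by linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finn-Sell and Wright proved the boundary coarse Baum–Connes conjecture for sequences of graphs with bounded degree and large girth. Their proof and its later simplifications rest on Tu's theorem for a-T-menable groupoids. We give a direct proof that assumes no case of the Baum–Connes conjecture. Row and column operations turn an invertible operator into a nearest-neighbour operator on a tree, and an explicit straight-line homotopy deforms that operator to a shift.

## 1. Introduction

Let $X=\bigsqcup X_n$ be a coarse disjoint union of finite connected graphs of uniformly bounded degree. Put $\Delta_R=\{(x,y):d(x,y)\le R\}$. The coarse groupoid of $X$ is $\bigcup_R\overline{\Delta_R}\subset\beta(X\times X)$, and the *boundary groupoid* $G$ is its restriction to $\Omega=\beta X\setminus X$.

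**Theorem.** *If the girth of $X_n$ tends to infinity, then the assembly map*
$$\mu:K_*^{\rm top}(G;B)\longrightarrow K_*(B\rtimes_rG)$$
*is an isomorphism for every $G$-$C^*$-algebra $B$.*

The case $B=\ell^\infty(X,\mathcal K)/C_0(X,\mathcal K)$ is the boundary coarse Baum–Connes conjecture for $X$, the main result of [FW]. That paper also observes that the conjecture holds for box spaces of a-T-menable groups. This is a direct application of the Higson–Kasparov theorem. I include it in §7 for completeness and claim nothing new there.

**Previous proofs.** Finn-Sell and Wright use inverse semigroups to reduce to an a-T-menable groupoid, and then apply Tu's theorem [T2]. Finn-Sell [F] obtains a-T-menability from the fibred coarse embeddings of Chen, Wang and Yu [CWY]. The shortest route I know is Willett's [W], which obtains it directly from kernels of negative type.

These reductions leave the K-theory to [T2], a fifty-page Dirac–dual Dirac argument on fields of infinite-dimensional Euclidean spaces. One could instead globalize the partial action of [FW] and quote the Baum–Connes conjecture with coefficients for free groups, but the difficulty would again lie in the citation. Related results on the coarse assembly map itself are due to Willett and Yu [WY].

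**What is new.** The statement is known and the proof is new. Tu's theorem is replaced by Lemma 2, a short matrix computation, together with linearization and a winding-number count. The proof uses no inverse semigroups, no Dirac, dual Dirac or $\gamma$ element, and no Pimsner–Voiculescu theorem. The exact sequence of Pimsner and Voiculescu [PV], in a partial-action form going back to McClanahan [M], comes out as a by-product.

The model is Atiyah and Bott's elementary proof of Bott periodicity [AB]. Lemma 2 extends their homotopy of linear clutching functions from the line to trees, and I know of no earlier appearance of it. The linearization trick is Higman's [Hi], and splitting along a tree has an algebraic precedent in Waldhausen's work [Wa]. The multiplier $t^{d(y,z)}$ is Haagerup's [Ha]. The final comparison of two exact sequences follows the pattern of [O].

## 2. Standard facts

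Besides basic K-theory, including Bott periodicity and the Fredholm index on Hilbert modules, we use the following general facts. They involve no hypothesis on girth or trees.

**(A) Relative K-theory** [K, II.2–3]. Let $B\subset D$ be a unital inclusion of $C^*$-algebras. The relative group $K(B,D)$ consists of classes $[T]$ of isomorphisms $T:p\to q$ over $D$ between idempotent matrices $p,q$ over $B$. The class is homotopy invariant, is additive under direct sum and composition, and vanishes for isomorphisms over $B$. There is an exact sequence
$$K_1(B)\to K_1(D)\to K(B,D)\to K_0(B)\to K_0(D),$$
whose third map is $[T]\mapsto[p]-[q]$.

In (B)–(D), groupoids are Hausdorff and étale, with compact unit space.

**(B) Formal properties of assembly** [L, T1, BP]. If $\mathcal T$ is a $G$-compact universal proper $G$-space, then $K_*^{\rm top}(G;B)=KK_*^G(C_0(\mathcal T),B)$. The map $\mu$ is descent followed by the product with the projection defined by a cut-off function. It is natural in $B$ and commutes with Bott periodicity. An extension with an equivariant completely positive contractive section gives six-term exact sequences in $KK^G$.

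**(C) Free orbits** [Bö, Theorem A]. Let $U$ be a compact open set of units, and let $G$ act on $r^{-1}(U)$ by right translation. For $C=\mathbb C$ or $C_0(0,1)$, restricting cycles to $U$ gives
$$KK_*^G(C_0(r^{-1}U)\otimes C,B)\cong KK_*(C,1_UB).$$

**(D) Change of groupoid** [STY, Lemma 4.1]. If $G'$ acts on a compact space $\Omega$, then the assembly maps of $\Omega\rtimes G'$ and of $G'$ agree on every $(\Omega\rtimes G')$-algebra.

## 3. The groupoid and its crossed product

Orient the edges of $X$. Colour them greedily, with a finite set $\Lambda$ of colours, so that edges sharing a vertex have different colours. Let $F$ be the free group on $\Lambda$. Its Cayley tree has an edge from $w$ to $aw$ for each $w\in F$ and $a\in\Lambda$.

**Lemma 1.** *There are compact open bisections $E_a\subset G$, for $a\in\Lambda$, such that*
$$G=\bigsqcup_{w\in F}E_w.\tag{1}$$
*Here $E_1=\Omega$, and $E_w$ is the possibly empty product of the $E_a^{\pm1}$ along the reduced word $w$.*

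*Proof.* The edges of colour $a$ define a partial bijection $M_a\subset X\times X$. The product $M_w$ along a reduced word consists of the pairs of endpoints of non-backtracking paths labelled $w$. So $\Delta_R$ differs from $\bigcup_{|w|\le R}M_w$ by a finite set.

For $v\ne w$, a pair in $M_v\cap M_w$ yields a cycle of length at most $|v|+|w|$ in its component. By the girth hypothesis, $M_v\cap M_w$ is finite.

Put $E_w=\overline{M_w}\setminus M_w$. On controlled sets, the operation $M\mapsto\overline M\setminus M$ ignores finite sets and preserves finite unions, finite intersections, products and inverses. This gives (1). ∎

From now on we use only (1). It implies that $E_vE_w\subset E_{vw}$, and that
$$\tau(\omega)=\{w\in F:\omega\in s(E_w)\}$$
spans a subtree of the Cayley tree containing $1$. For $g\in E_w$ we have $\tau(r(g))=\tau(s(g))w^{-1}$.

**Routine reductions.** The pairs $(w,\tau(\omega))$ with $w\in\tau(\omega)$ form a second countable groupoid $G'\subset F\times\{0,1\}^F$, in which $(w,\tau)$ goes from $\tau$ to $\tau w^{-1}$. It satisfies (1), and $G=\Omega\rtimes G'$. By (D), we may assume that $G$ is second countable. Both sides of $\mu$ are then direct limits over the separable invariant subalgebras of $B$, so we may assume that $B$ is separable.

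The split extension $0\to B\to B+C(\Omega)\to C(\Omega)\to0$ reduces the theorem to unital $B$. Finally, the degree-one assembly map for $C(S^1)\otimes B$ is the direct sum of the two assembly maps for $B$. So **it suffices to treat degree one, for unital $B$.**

**Notation.** Put $D=B\rtimes_rG$. Let $u_w\in D$ be the characteristic function of $E_w$. It is a partial isometry normalizing $B$, and $e_w=u_w^*u_w$ is a central projection of $B$. The spaces $Bu_w$ span a dense subalgebra of $D$.

The regular representation of $D$ is its faithful action on the Hilbert $B$-module
$$\mathcal H=\bigoplus_{w\in F}\mathcal H_w,\qquad \mathcal H_w=u_wB.$$
The algebra $B$ acts diagonally, and $u_v\mathcal H_w\subset\mathcal H_{vw}$. Taking the diagonal part of an operator is the conditional expectation $\mathbb E:D\to B$.

## 4. A homotopy on a tree

Consider a tree of bounded degree, with its vertices split into classes $Y$ and $Z$ so that every edge joins $Y$ to $Z$. Attach a Hilbert space to each vertex.

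**Lemma 2.** *Let $T:\bigoplus_{y\in Y}H_y\to\bigoplus_{z\in Z}H_z$ be a bounded invertible operator with $T_{zy}=0$ unless $z\sim y$. Put $S=T^{-1}$, and put $P_{yz}=S_{yz}T_{zy}$ for $z\sim y$. Then:*

1. *For each $y$, the $P_{yz}$ are idempotents on $H_y$ with sum $1$ and pairwise products $0$.*
2. *The nearest-neighbour operator $T(t)$ with entries*
$$T(t)_{zy}=T_{zy}\bigl(P_{yz}+t^2(1-P_{yz})\bigr)$$
*is invertible for every $t\in[0,1]$.*

*Proof.* Delete an edge $yz$, and let $\chi$ be the indicator function of the component containing $z$. The only entry of $\chi T-T\chi$ that can be nonzero is $T_{zy}$. For any $z'\in Z$, the $(y,z')$ entry of the identity $S(\chi T-T\chi)S=S\chi-\chi S$ therefore reads
$$P_{yz}S_{yz'}=\chi(z')S_{yz'}.\tag{2}$$
If $z'\sim y$, multiplying on the right by $T_{z'y}$ gives $P_{yz}P_{yz'}=\delta_{zz'}P_{yz'}$. Also $\sum_{z\sim y}P_{yz}=(ST)_{yy}=1$. This proves part 1.

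Define $S(t)_{yz}=t^{d(y,z)-1}S_{yz}$ for all $y\in Y$ and $z\in Z$, with $0^0=1$. The operator $S(0)$ is bounded because the degree is bounded. For $t>0$, give the edges independent random signs of mean $t$. Let $\varepsilon(v)$ be the product of the signs on the path from a fixed root to $v$. The mean of $\varepsilon(y)\varepsilon(z)$ is $t^{d(y,z)}$. So $tS(t)$ is the mean of the operators $\varepsilon S\varepsilon$, and it is bounded.

By (2),
$$T(t)_{zy}\,S(t)_{yz'}=t^{d(z,z')}\,T_{zy}S_{yz'},$$
because $d(z,z')$ equals $d(y,z')-1$ when $\chi(z')=1$ and $d(y,z')+1$ when $\chi(z')=0$. Summing over $y\sim z$ and using $TS=1$ gives $T(t)S(t)=1$.

Thus $T(t)$ is a norm-continuous path of surjective operators. Its kernel projections $1-T(t)^*(T(t)T(t)^*)^{-1}T(t)$ vary continuously in norm and vanish at $t=1$. Hence they vanish for all $t$. ∎

## 5. The K-theory of the crossed product

For $a\in\Lambda$ and an idempotent matrix $P$ over $e_aB$, call the isomorphism $u_aP:P\to u_aPu_a^*$ a *shift*. Shifts define a homomorphism
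$$\sigma:\bigoplus_{a\in\Lambda}K_0(e_aB)\to K(B,D),\qquad [P]\mapsto[u_aP].$$

**Proposition 3.** *The map $\sigma$ is an isomorphism.*

*Proof.* **Injectivity.** Let $\chi_a$ be the projection of $\mathcal H$ onto the sum of those $\mathcal H_w$ for which the reduced word $w$ ends in $a$. These words form one side of the edge from $1$ to $a$, and $\chi_a\mathcal H$ is a module over $e_aB$.

The projection $\chi_a$ commutes with $B$ and with $u_b$ for $b\in\Lambda\setminus\{a\}$. The commutator $[\chi_a,u_a]$ is the rank-one operator $u_a:\mathcal H_1\to\mathcal H_a$. So $\chi_a$ commutes with $D$ modulo compact operators, and we obtain a homomorphism
$$\operatorname{ind}_a:K(B,D)\to K_0(e_aB),\qquad [T]\mapsto\operatorname{Index}\bigl(\chi_aT\chi_a:p\chi_a\mathcal H^n\to q\chi_a\mathcal H^m\bigr).$$
The compression of a shift $u_bP$ is invertible if $b\ne a$. If $b=a$, it is injective with cokernel $u_aP\mathcal H_1^n\cong PB^n$. Hence $\operatorname{ind}=(\operatorname{ind}_a)_a$ satisfies $\operatorname{ind}\circ\,\sigma=-\mathrm{id}$.

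**Surjectivity: linearization.** Let $T:p\to q$ be an isomorphism over $D$. We may take $p$ and $q$ to be projections. After a small perturbation, $T$ is a finite sum of monomials $qbu_wp$, with $b$ a matrix over $B$.

Suppose that $T=T'+\alpha\gamma^{-1}\beta$, where $\gamma$ is an identity or a shift. Then
$$\begin{pmatrix}T'&-\alpha\\ \beta&\gamma\end{pmatrix}=\begin{pmatrix}1&-\alpha\gamma^{-1}\\0&1\end{pmatrix}\begin{pmatrix}T&0\\0&\gamma\end{pmatrix}\begin{pmatrix}1&0\\ \gamma^{-1}\beta&1\end{pmatrix}.$$
The outer factors are homotopic to identities. So, modulo the image of $\sigma$, we may replace $T$ by the matrix on the left.

A monomial of length at least two is a product $\alpha\beta$ of two shorter ones. Repeated replacements with $\gamma=1$ therefore leave only monomials of length at most one. Next remove each monomial $qbu_a^*p$ by taking $\alpha=qbe_a$, $\beta=u_au_a^*p$ and $\gamma=u_a1_n$, the shift of $e_a1_n$. We are left with
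$$T=\sum_{a\in\Lambda\cup\{1\}}T_a,\qquad T_a=qb_au_ap.$$

**Surjectivity: deformation.** Let $Y$ and $Z$ be two copies of $F$, and join $w\in Y$ to $aw\in Z$ for each $a\in\Lambda\cup\{1\}$. This graph is a tree, since contracting the disjoint edges with $a=1$ gives the Cayley tree.

Tensor $\mathcal H$ with a faithful representation of $B$. Then $T$ becomes an operator as in Lemma 2, with vertex spaces coming from $p\mathcal H_w^n$ and $q\mathcal H_w^m$. The idempotents $P_{w,aw}$ of that lemma are the diagonal entries of
$$P_a=\mathbb E(T^{-1}T_a),$$
which is a matrix over $e_aB$. So the $P_a$ are idempotents with sum $p$ and pairwise products $0$. Moreover,
$$T(t)=\sum_aT_a\bigl(P_a+t^2(p-P_a)\bigr)$$
is invertible in a faithful representation of $D$, and hence is an isomorphism $p\to q$ over $D$.

It follows that $[T]=[T(0)]$. Now $T(0)=\sum_aT_aP_a$ is the composite
$$p\xrightarrow{\ (P_a)_a\ }\bigoplus_aP_a\xrightarrow{\ \bigoplus u_aP_a\ }\bigoplus_au_aP_au_a^*\xrightarrow{\ (T_aP_au_a^*)_a\ }q.$$
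The first arrow is an isomorphism over $B$. The last has entries in $B$ and is invertible over $D$. Applying $\mathbb E$ to its inverse shows that it is invertible over $B$. Therefore $[T]=\sum_{a\in\Lambda}[u_aP_a]$, which lies in the image of $\sigma$. ∎

Let $\delta:\bigoplus_aK_*(e_aB)\to K_*(B)$ be given on the $a$-th summand by $(\text{inclusion})_*-(\operatorname{Ad}u_a)_*$. Then the sequence
$$\bigoplus_aK_1(e_aB)\xrightarrow{\delta}K_1(B)\to K_1(D)\xrightarrow{\operatorname{ind}}\bigoplus_aK_0(e_aB)\xrightarrow{\delta}K_0(B)\to K_0(D)\tag{3}$$
is exact. Indeed, (A) and Proposition 3 give exactness everywhere except at $K_1(B)$. Exactness there follows from exactness at $K_0(C(S^1)\otimes B)=K_0(B)\oplus K_1(B)$.

## 6. The assembly map

Let $\mathcal T$ be the space of pairs $(\omega,x)$, where $\omega\in\Omega$ and $x$ is a point of the geometric tree spanned by $\tau(\omega)$. It is closed in the product of $\Omega$ and the Cayley tree. An arrow $g\in E_w$ acts by $(s(g),x)\mapsto(r(g),xw^{-1})$. This action is proper and cocompact.

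The space $\mathcal T$ is universal. A cut-off function on a proper $G$-space assigns to each point over $\omega$, continuously and equivariantly, a finitely supported probability measure on $s^{-1}(\omega)\cong\tau(\omega)$. Taking barycentres in the tree gives a $G$-map to $\mathcal T$. Any two $G$-maps to $\mathcal T$ are homotopic along geodesics.

The vertices of $\mathcal T$ form a copy of $G$. The open edges of colour $a$ form a copy of $r^{-1}(s(E_a))\times(0,1)$. Restriction of functions to the vertices has an equivariant completely positive contractive section, given by linear interpolation. So (B) and (C) give the cellular exact sequence
$$\bigoplus_aK_1(e_aB)\xrightarrow{\pm\delta}K_1(B)\xrightarrow{i}K_1^{\rm top}(G;B)\xrightarrow{\rho}\bigoplus_aK_0(e_aB)\xrightarrow{\pm\delta}K_0(B).\tag{4}$$
As usual, its boundary map is the difference of the two endpoint maps, which here induce the inclusion and $\operatorname{Ad}u_a$.

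**Lemma 4.** *The map $\mu\circ i$ is induced by the inclusion $B\subset D$, and $\operatorname{ind}\circ\,\mu=-\rho$.*

*Proof.* We first write out the maps. Let $c_w\in C_c(\mathcal T)$ be the square root of the barycentric coordinate of the vertex $w$. Then $\sum_wc_w^2=1$, and $c=c_1$ is a cut-off function. Put
$$\varphi_a=\sum_{w\text{ ends in }a}c_w^2.$$
This function increases linearly from $0$ to $1$ along the edge from $1$ to $a$, and is constant on each side of that edge.

Represent a class $x\in K_1^{\rm top}(G;B)$ by a Kasparov cycle $(\mathcal E,2h-1)$, with $0\le h\le1$ and with $C_0(\mathcal T)$ acting nondegenerately. The component $\rho_a$ restricts the cycle to the open edge from $1$ to $a$ and pairs it with the generator of $K_1(C_0(0,1))$. Thus
$$\rho_a(x)=\operatorname{Index}\bigl(1+h(e^{2\pi i\varphi_a}-1)\bigr).\tag{5}$$
Here and below we regard $K_0(e_aB)$ as a direct summand of $K_0(B)$.

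Let $U_w$ denote the action of the bisection $E_w$ on $\mathcal E$, so that $cU_w=U_wc_w$. The cut-off projection on the descended module $\mathcal E\otimes_BD$ is the finite sum $Q=\sum_wcU_wc\otimes u_w$. By (B), $\mu(x)$ is the class of the unitary
$$W=\exp\bigl(2\pi i\,Q(h\otimes1)Q\bigr)\in1+\mathcal K(\mathcal E\otimes_BD).$$

Suppose that the cycle is induced to the vertices from a cycle $(\mathcal E_0,2h_0-1)$ over $B$. Then $c$ is the projection onto $\mathcal E_0$ and $Q=c\otimes1$. So $[W]=[e^{2\pi ih_0}\otimes1]$, which proves the first assertion.

For the second, let $W$ act on $\mathcal E\otimes_B\mathcal H$, and write $\chi_a$ for $1\otimes\chi_a$. Embedding $\mathcal E$ as a summand of $\ell^2\otimes B$ shows that
$$\operatorname{ind}_a\mu(x)=\operatorname{Index}\bigl(1+\chi_a(W-1)\bigr).$$
Define $V:\mathcal E\to\mathcal E\otimes_B\mathcal H$ by $V\xi=\sum_wcU_w\xi\otimes u_w$. Its adjoint is given by $V^*(\eta\otimes u_w)=U_{w^{-1}}c\eta$. Direct multiplication gives
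$$V^*V=1,\qquad VV^*=Q,\qquad V^*\chi_aV=\varphi_a,$$
$$h':=V^*(h\otimes1)V=\sum_wc_wU_{w^{-1}}hU_wc_w.$$
Hence $W-1=V(e^{2\pi ih'}-1)V^*$. The operator $1+\chi_a(W-1)$ is the identity on the orthogonal complement of $V\mathcal E$. Its index is therefore that of its compression to $V\mathcal E$:
$$\operatorname{ind}_a\mu(x)=\operatorname{Index}\bigl(1+\varphi_a(e^{2\pi ih'}-1)\bigr).\tag{6}$$

By the axioms of a cycle, the $w$-th term of $h'$ equals $c_w^2h$ modulo compact operators. So $(h'-h)f$ is compact for all $f\in C_0(\mathcal T)$, and we may replace $h$ by $h'$ in (5). For $w\notin\{1,a\}$, the $w$-th term commutes with $\varphi_a$, since $\varphi_a$ is constant on the support of $c_w$. The other two terms commute with $\varphi_a$ modulo compact operators. Finally, $(h'^2-h')(\varphi_a^2-\varphi_a)$ is compact, because $\varphi_a^2-\varphi_a\in C_c(\mathcal T)$.

Thus the images of $h'$ and $\varphi_a$ in $\mathcal L(\mathcal E)/\mathcal K(\mathcal E)$ commute, and their joint spectrum lies in the boundary of the square $[0,1]^2$. The operators in (5) and (6) correspond to the circle-valued functions
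$$1+s(e^{2\pi it}-1)\qquad\text{and}\qquad 1+t(e^{2\pi is}-1)$$
on that boundary. The reflection $(s,t)\mapsto(t,s)$ exchanges these functions, so their winding numbers are opposite. Their product is therefore null-homotopic, and the two indices sum to zero. ∎

**Proof of the Theorem.** By Lemma 4, the map $\mu$, together with $\pm\mathrm{id}$ on the other four terms, is a morphism from the exact sequence (4) to the first five terms of (3). By the five lemma, $\mu$ is an isomorphism in degree one. The reductions of §3 complete the proof. ∎

## 7. Box spaces

Let $\Gamma$ be a finitely generated a-T-menable group. Let $X_n=\Gamma/H_n$ be finite Schreier graphs such that each $g\ne1$ has a fixed point in only finitely many $X_n$. This covers nested normal subgroups with trivial intersection, as well as the non-normal box spaces of [FW].

The sets $M_g=\{(gx,x):x\in X\}$ have finite pairwise intersections, and $\Delta_R$ differs from $\bigcup_{|g|\le R}M_g$ by a finite set. As in Lemma 1,
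$$G=\bigsqcup_{g\in\Gamma}\bigl(\overline{M_g}\setminus M_g\bigr)=\Omega\rtimes\Gamma.$$
By (D), the boundary assembly map is an assembly map for $\Gamma$ with coefficients. Higson and Kasparov [HK] proved that all such maps are isomorphisms when $\Gamma$ is a-T-menable.
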